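# Global stability of a flat viscous interface in infinite depth, uniformly in gravity and surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one or two incompressible viscous fluids of infinite depth with a free interface, in any dimension $N\ge2$. We prove that small perturbations of the flat, stably stratified equilibrium generate unique global solutions, and that the interface flattens whenever a restoring force is present. Smallness is required only in a scale-invariant norm, with a threshold independent of gravity $g\ge0$ and surface tension $\sigma\ge0$. This settles small-data global solvability for the two-phase problem in the whole space. It also settles the remaining one-phase cases: dimension two, gravity alone, and surface tension alone.

## 1. Introduction

### 1.1 The problem

Let $N=d+1\ge2$. Write points as $(x,y)\in\mathbb R^d\times\mathbb R$ and vectors as $u=(u',u_N)$. A fluid with density $\rho_->0$ and viscosity $\mu_->0$ fills $\{y<\eta(t,x)\}$. Above it lies either a second fluid with $\rho_+,\mu_+>0$ (the *two-phase* case), or vacuum, with $\rho_+=\mu_+=0$ (the *one-phase* case).

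Let $P$ be the pressure minus its hydrostatic part. The equations are

$$
\begin{aligned}
&\rho(\partial_tU+U\cdot\nabla U)-\mu\Delta U+\nabla P=0,\quad \operatorname{div}U=0&&\text{in each fluid},\\
&[\![\mu(\nabla U+\nabla U^T)-PI]\!]\,n=(g\eta-\sigma H(\eta))\,n&&\text{on }y=\eta,\\
&[\![U]\!]=0,\qquad \partial_t\eta=U\cdot n&&\text{on }y=\eta .
\end{aligned}\tag{1}
$$

Here $n=(-\nabla\eta,1)$, $H(\eta)=\operatorname{div}(\nabla\eta/|n|)$ and $[\![f]\!]=f_+-f_-$. The constant $g$ is $\rho_--\rho_+$ times the gravitational acceleration. In the one-phase case the upper stress is zero and $[\![U]\!]=0$ is dropped.

### 1.2 Previous results

In finite depth, small-data global solvability is known with surface tension (Beale [1]), without it (Guo–Tice [6], Wang [16]), and for two horizontally periodic layers (Wang–Tice–Kim [17]). In infinite depth there is no Poincaré inequality, and the best results I know are the following.

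* **One phase, $g>0$ and $\sigma>0$.** Saito and Shibata proved linear decay estimates [12], and then global solvability for $N=3$ [13] and $N\ge3$ [14].
* **No restoring force, $g=\sigma=0$.** The problem is then parabolic in Lagrangian coordinates. The one-phase problem is globally solvable in critical spaces (Danchin–Hieber–Mucha–Tolksdorf [3], Ogawa–Shimizu [8], Shibata–Watanabe [15]). For two planar fluids see [5, 7].
* **Two phases, $\sigma>0$.** Prüss and Simonett proved local solvability [9], and Rayleigh–Taylor instability for $g<0$ [10]. For $g>0$, Saito [11] proved linear decay estimates as a first step towards global existence.

### 1.3 Main results

Let $\Omega=\mathbb R^N$ for two phases and $\Omega=\{y<0\}$ for one phase, and let $\Sigma=\{y=0\}$. We flatten the interface by setting

$$\varphi=e^{y^2\Delta_x}\eta,\qquad (u,p)(t,x,y)=(U,P)(t,x,y+\varphi).$$

Let $\Delta_j$, $j\in\mathbb Z$, be smooth Littlewood–Paley projections **in $x$ only**, to the frequencies $2^{j-1}\le|\xi|\le2^{j+1}$. Functions are always assumed to be the sums of their blocks. Write $B^s=\dot B^s_{2,1}(\mathbb R^d)$. Fix $\theta\in(0,\frac12)$ and define

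$$
\begin{aligned}
\|(u_0,\eta_0)\|_{\mathcal D}={}&\sum_j2^{j(d-1)/2}\Big(\|\Delta_ju_0\|_{L^2}+2^{-j\theta}\big\||\partial_y|^\theta\Delta_ju_0\big\|_{L^2}\Big)\\
&+\|\eta_0\|_{B^{d/2+1}}+\sqrt\sigma\,\|\eta_0\|_{B^{(d+1)/2}}+\sqrt g\,\|\eta_0\|_{B^{(d-1)/2}} .
\end{aligned}
$$

In the one-phase case $u_0$ is extended by zero here. For dyadic $\ell$, this norm is invariant under the scaling of (1):

$$(u,p,\eta)\mapsto(\ell u,\ell^2p,\ell^{-1}\eta)(\ell^2t,\ell\,\cdot),\qquad(g,\sigma)\mapsto(\ell^3g,\ell\sigma).\tag2$$

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $N,\theta,\rho_\pm,\mu_\pm$, such that the following holds for all $g,\sigma\ge0$, with one or two phases. Suppose that $\operatorname{div}U_0=0$ in distributions, $\eta_0\in B^{d/2}$, and*

$$\varepsilon:=\|(u_0,\eta_0)\|_{\mathcal D}\le\varepsilon_0,\qquad M:=\|\nabla_x(u_0,\eta_0)\|_{\mathcal D}<\infty .$$

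*Then (1) has a global strong solution with these data. In the spaces $X_T$ of §2.2, $S=(u,p,\eta)$ satisfies $\|S\|_{X_\infty}\le C\varepsilon$ and $\|\nabla_xS\|_{X_\infty}\le CM$, and it is the only solution in $X_T$, for every $T$. In particular,*

$$\sup_t\|\nabla\eta\|_{L^\infty}+\int_0^\infty\|\nabla U\|_{L^\infty}\,dt\le C\varepsilon,\qquad\sup_t\|\nabla^2\eta\|_{L^\infty}\le CM .$$

*As $t\to\infty$:*

* $\sum_j2^{j(d-1)/2}\|\Delta_ju(t)\|_{L^2}\to0$;
* $\|\nabla\eta(t)\|_{L^\infty}\to0$ *if* $g+\sigma>0$;
* $\|\eta(t)\|_{L^\infty}\to0$ *if* $g>0$.

**Corollary 2.** *Let $m>N/2+1$ be an integer. Theorem 1 applies if $U_0$ is divergence free and small in $H^m$ in each fluid, and $\eta_0$ is small in $H^{m+1}$. When $N=2$, we also require both to be small in $L^q$ for some $q\in[1,2)$.*

To my knowledge, global solvability is new in the following cases:

1. two phases with a restoring force, in every dimension and for arbitrary viscosity ratio;
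2. one phase with exactly one of $g,\sigma$ positive, in every dimension;
3. one phase with $g,\sigma>0$ in dimension two.

Where [13, 14] apply, the scale-invariant threshold and its uniformity in $g,\sigma$ are new. We do not study algebraic decay rates, which [13] obtains for more integrable data.

### 1.4 Method

The key idea comes from Saito and Shibata [12]. One splits the linear flow into a Stokes flow without restoring forces and a surface wave. The Laplace contour of the wave is then moved past the two oscillatory zeros of the Lopatinskii determinant, leaving two residues and a parabolic remainder. Saito [11] carried out this decomposition for two phases.

We apply it to the velocity gradient in $L^\infty_y$. At unit frequency, the wave has a boundary layer in which the gradient is amplified by a factor $\alpha$. For two phases, $\alpha$ is unbounded as the restoring force grows. However, the same symbol determines the damping rate, so the residues are $O(\alpha e^{-c\alpha t})$. They are therefore bounded in $L^1_t$ uniformly in $g$ and $\sigma$ (Lemma 6).

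We combine this bound with Wiener amalgam norms in time, and with a frequency-localized Lyapunov functional that retains the transport term, in the spirit of Danchin [2].

Implicit constants never depend on $g,\sigma,T$ or dyadic indices. Derivatives of functions that jump across $\Sigma$ are taken in each phase separately.

## 2. Equations and norms

### 2.1 The flattened system

Put $J=1+\partial_y\varphi$ and $K=g-\sigma\Delta_x$. Each derivative $\partial$ in (1) becomes $\partial^\varphi=\partial-J^{-1}(\partial\varphi)\partial_y$. For $u$ continuous across $\Sigma$, system (1) is equivalent to

$$
\begin{gathered}
\rho\partial_tu-\mu\Delta u+\nabla p=f,\qquad\operatorname{div}u=\operatorname{div}R,\\
\mathcal B(u,p)=K\eta\,e_N+h,\qquad\partial_t\eta=u_N-R_N\quad\text{on }\Sigma,
\end{gathered}\tag3
$$

where

$$
\begin{aligned}
\mathcal B(u,p)&=[\![\big(\mu(\partial_yu'+\nabla_xu_N),\,-p-2\mu\operatorname{div}_xu'\big)]\!],\\
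f&=\rho\big(J^{-1}\partial_t\varphi\,\partial_yu-u\cdot\nabla^\varphi u\big)+\mu(\Delta^\varphi-\Delta)u-(\nabla^\varphi-\nabla)p,\\
R&=(-\partial_y\varphi\,u',\ \nabla_x\varphi\cdot u'),\qquad \operatorname{div}R=\nabla_x\varphi\cdot\partial_yu'-\partial_y\varphi\operatorname{div}_xu',\\
h&=\mathsf b(\nabla\eta)\nabla_xu+\sigma(\Delta\eta-H(\eta))e_N .
\end{aligned}\tag4
$$

The tensor $\mathsf b$ is analytic near $0$, and $\mathsf b(0)=0$.

It matters that $h$ contains only tangential derivatives of $u$, so we verify this. On $\Sigma$ we have $J=1$, and hence

$$(n\cdot\nabla)U=|n|^2\partial_yu-(\nabla\eta\cdot\nabla_x)u,\qquad n\cdot\partial_yu=-\operatorname{div}_xu'.$$

These identities give the normal component of the boundary condition. For $\tau_i=(e_i,\partial_i\eta)$ we have

$$\tau_i\cdot(\nabla U+\nabla U^T)n=\tau_i\cdot(n\cdot\nabla)U+n\cdot\partial_iu.$$

The tangential conditions therefore express $|n|^2(I+\nabla\eta\otimes\nabla\eta)[\![\mu\partial_yu']\!]$ linearly in $\nabla_xu$, with coefficients polynomial in $\nabla\eta$. At $\nabla\eta=0$ this expression is $-[\![\mu]\!]\nabla_xu_N$. Inverting the matrix gives $h'$.

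### 2.2 Norms

Set

$$\frac1r=1-\frac\theta4,\qquad\beta=\frac13,\qquad\kappa_j=g8^{-j}+\sigma2^{-j},\qquad\Lambda_j=1+\sqrt{\kappa_j}.$$

Then $1<r<8/7$, and

$$\Lambda_j\text{ is nonincreasing},\qquad 8^j\kappa_j\text{ and }4^j\Lambda_j\text{ are nondecreasing}.\tag5$$

Let $\kappa(\xi)=g|\xi|^{-3}+\sigma|\xi|^{-1}$. Let $\Pi_\flat$ be the sharp Fourier projection to the low frequencies $\{\kappa(\xi)\ge\kappa_*\}$, and put $\Pi_\sharp=1-\Pi_\flat$. The constant $\kappa_*\ge8$ is fixed in Lemma 6.

In space we use

$$|f|_j=2^{jd/2}\|\Delta_jf\|_{L^2(\Omega)},\qquad\langle f\rangle_j=2^{jd/2}\|\Delta_jf\|_{L^\infty_yL^2_x}.$$

For functions on $\Sigma$, the $L_y^\infty$ is omitted. By Bernstein's inequality, $\|f\|_{L^\infty}\lesssim\sum_j\langle f\rangle_j$.

Fix $T\in(0,\infty]$. For $F\ge0$ on $[0,T)$, extended by zero, and $1\le a\le b\le\infty$ with $a<\infty$, define

$$\|F\|_{a,b;j}=\Big(\sum_I|I|\Big(\frac1{|I|}\int_IF^b\Big)^{a/b}\Big)^{1/a},\qquad I=[n4^{-j},(n+1)4^{-j}),\quad n\ge0,$$

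with the usual change for $b=\infty$. These norms increase with $b$, equal $\|F\|_{L^a}$ when $b=a$, and obey Hölder's inequality in both indices. Jensen's inequality and the inclusions between sequence spaces give

$$
\begin{gathered}
\|F\|_{a,b;k}\le\|F\|_{a,b;j}\le4^{(k-j)(1/a-1/b)}\|F\|_{a,b;k}\quad(j\le k),\\
\|F\|_{2,b;j}\le2^j\|F\|_{1,b;j}\quad(b\ge2).
\end{gathered}\tag6
$$

A time delay increases these norms by at most a factor 2. Hence convolution with a measure on $[0,\infty)$ increases them by at most twice its mass. We also need the norm

$$\|F\|_{*,j}=\inf\big\{\|F_1\|_{1,r;j}+\Lambda_j^{-1}\|F_2\|_{1,2;j}:\ F\le F_1+F_2,\ F_i\ge0\big\},$$

which lies between $\Lambda_j^{-1}\|F\|_{1,r;j}$ and $\|F\|_{1,r;j}$.

For $S=(u,p,\eta)$, write $Z=(\partial_tu,\nabla^2u,\nabla p)$ and

$$
\begin{aligned}
\mathsf X_j={}&2^{-j/2}\big\||u|_j\big\|_{L^\infty}+2^{j/2}\big\||\nabla u|_j\big\|_{1,2;j}+2^{-j/2}\big\||Z|_j\big\|_{*,j}
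+\sup_{k\ge j}\Lambda_k^{-1}\|\langle\nabla u\rangle_j\|_{1,r;k}\\
&+\Lambda_j\|\langle\nabla\eta\rangle_j\|_{L^\infty}+\frac{4^j\kappa_j}{\Lambda_j}\|\langle\nabla\eta\rangle_j\|_{1,\infty;j}+\|\langle\partial_t\eta\rangle_j\|_{2,4;j}.
\end{aligned}\tag7
$$

The space $X_T$ consists of the triples with $u$ continuous across $\Sigma$, $\eta(0)\in B^{d/2}$, and $\|S\|_{X_T}:=\sum_j\mathsf X_j<\infty$. The scaling (2) with $\ell=2^{-j}$ turns $\mathsf X_j$ into $\mathsf X_0$ and $\kappa_j$ into $\kappa_0$. Thus estimates for a single block need only be proved at $j=0$.

For $S\in X_T$, the height $\eta$ is bounded locally in time, and $Z\in L^1_{\rm loc}(L^2_{\rm loc})$ up to $\Sigma$. For the low frequencies of $Z$, use that $2^{3j/2}\Lambda_j$ stays bounded as $j\to-\infty$. So (3) makes sense almost everywhere and in the sense of traces; this is what we mean by a strong solution. Solving block by block determines $\nabla p$ and gives the normal stress condition up to a function of $t$, which we absorb into $p_-$.

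### 2.3 Interpolation

For a function $z$ with horizontal spectrum in $\{\frac12\le|\xi|\le2\}$, abbreviate

$$\|z\|=\|z\|_{L^2},\qquad\langle z\rangle=\|z\|_{L^\infty_yL^2_x},\qquad\|z\|_{a,b}=\big\|\,\|z(t)\|\,\big\|_{a,b;0}.$$

We also omit the index $0$ for scalar functions of time. Such functions on $\Omega$ satisfy

$$\|z\|\lesssim\|\nabla z\|,\qquad\langle z\rangle^2\lesssim\|z\|\|\nabla z\|,\qquad\|\nabla z\|^2\lesssim\|z\|\|\nabla^2z\|.\tag8$$

For $s>0$ put $\delta_sz(t)=z(t)-z(t-s)$, where $z=0$ at negative times.

**Lemma 3.** *For such $z$:*

(a) $\|z\|_{1,\infty}\lesssim\|z(0)\|+\|z\|_{1,1}+\|\partial_tz\|_{1,1}$. *This also holds on $\Sigma$.*

(b) $\|z\|_{1,\infty}+\|\nabla z\|_{1,2}+\|\langle\nabla z\rangle\|_{1,r}\lesssim\|z(0)\|+\|\partial_tz\|_{1,r}+\|\nabla^2z\|_{1,r}$.

(c) *If $\Lambda\ge1$ and $\|z(0)\|+\Lambda^{-1}\|\partial_tz\|_{1,r}+\|\nabla z\|_{1,r}\le1$, then $\|\langle\delta_sz\rangle\|_{1,r}\lesssim(\Lambda s)^\beta$.*

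*Proof.* For $n\ge1$ and $t\in[n,n+1)$ we have $\|z(t)\|\le\int_{n-1}^t(\|z\|+\|\partial_tz\|)$. On $[0,1)$ we start from $z(0)$ instead. This gives (a).

Part (b) follows from (a), (8) and $\|\nabla z\|_{1,2}^2\lesssim\|z\|_{1,\infty}\|\nabla^2z\|_{1,1}$.

In (c) the left side is $O(1)$ by (8), so assume $\Lambda s\le1$. Then $\|\delta_sz\|_{1,r}\lesssim\Lambda s+s^{1/r}$. By (8), $\|\langle\delta_sz\rangle\|_{1,r}\lesssim(\Lambda s)^{1/(2r)}\le(\Lambda s)^\beta$. ∎

From (6)–(8), Lemma 3(c) and scaling we obtain

$$
\begin{gathered}
\|\langle u\rangle_j\|_{2,4;j}+\|\langle\nabla_xu\rangle_j\|_{1,2;j}+2^{-j/2}\big\||\nabla u|_j\big\|_{L^2}+2^j\sqrt{\kappa_j}\,\|\langle\nabla\eta\rangle_j\|_{2,\infty;j}\lesssim\mathsf X_j,\\
\|\langle\delta_s\nabla_xu\rangle_j\|_{1,r;j}\lesssim(\Lambda_j4^js)^\beta\,\mathsf X_j .
\end{gathered}\tag9
$$

The bound on $\nabla\eta$ here is the geometric mean of the two in (7). Finally, the definition of $\varphi$ gives

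$$\langle\nabla^n\varphi\rangle_j+2^{j/2}|\nabla^n\varphi|_j\lesssim2^{jn}\langle\eta\rangle_j\qquad(n=0,1,2).\tag{10}$$

## 3. Product estimates

In each of the following spaces, the norm is the sum over $j$ of the listed quantity.

| Space | Quantity at level $j$ | $\nu$ |
|---|---|---|
| $\mathcal F$ | $2^{-j/2}\Vert\,\lvert f\rvert_j\Vert_{1,r;j}$ | $(1+\theta)/2$ |
| $\mathcal G$ | $2^{-j/2}\Vert\,\lvert f\rvert_j\Vert_{L^2}$ | $1/2$ |
| $\mathcal W$ | $\Vert\langle f\rangle_j\Vert_{2,4;j}$ | $1/2$ |
| $\mathcal L$ | $2^j\Vert\langle f\rangle_j\Vert_{L^1}$ | $0$ |
| $\mathcal S$ | $\Vert\langle f\rangle_j\Vert_{1,r;j}$ | $\theta/2$ |
| $\mathcal T$ | $\Vert\langle f\rangle_j\Vert_{1,r;j}+\sup_{s>0}(4^js)^{-\beta}\Vert\langle\delta_sf\rangle_j\Vert_{1,r;j}$ | $2\beta+\theta/2$ |
| $\mathcal M$ | $\sup_t\langle f\rangle_j+\sup_{0<s\le t<T}(4^js)^{-\beta}\langle\delta_sf(t)\rangle_j$ | $2\beta$ |

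The last column has the following meaning. By (6), for $j\le m+2$, the weights and time norms at level $j$ are at most $C2^{\nu(m-j)}$ times those at level $m$. In every row, $\nu<1\le d$.

Write $f_k=\Delta_kf$, $\tilde f_l=\Delta_l\tilde f$ and $m=\max(k,l)$. Then $\Delta_j(f_k\tilde f_l)=0$ for $j>m+2$, and

$$|f_k\tilde f_l|_j\lesssim2^{-d(m-j)}\langle f\rangle_k|\tilde f|_l,\qquad\langle f_k\tilde f_l\rangle_j\lesssim2^{-d(m-j)}\langle f\rangle_k\langle\tilde f\rangle_l.\tag{11}$$

Indeed, if $|k-l|\ge3$, only $|j-m|\le2$ occurs, and we put the lower frequency in $L^\infty_x$. Otherwise we use Bernstein's inequality from $L^1_x$ to $L^2_x$.

Since $\nu<d$, the sum over $j$ converges. **It therefore suffices to estimate the product of the two block sizes with the weights and time norm of level $m$, and then to sum over $k,l$.**

**Lemma 4.**

(a) *Multiplication is bounded $\mathcal M\times E\to E$ for $E=\mathcal M,\mathcal F,\mathcal W,\mathcal S,\mathcal T$, and $\mathcal W\times\mathcal G\to\mathcal F$. For $E=\mathcal F,\mathcal W,\mathcal S$, only the first part of the $\mathcal M$ norm is needed.*

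(b) $\|\nabla\varphi\|_{\mathcal M}+\|(u,\partial_t\varphi)\|_{\mathcal W}+\|(\nabla u,\nabla\partial_t\varphi)\|_{\mathcal G}+\|u\|_{\mathcal L}\lesssim\|S\|_{X_T}$.

(c) *For $S,\tilde S\in X_T$, each of the following is $\lesssim\|S\|_{X_T}\|\tilde S\|_{X_T}$, the last four being taken on $\Sigma$:*

$$\|\nabla\varphi\,\tilde Z\|_{\mathcal F},\quad\|\nabla^2\varphi\,\nabla\tilde u\|_{\mathcal F},\quad\|\nabla\eta\,\nabla_x\tilde u\|_{\mathcal T},\quad\sigma\|\nabla\eta\,\nabla^2\tilde\eta\|_{\mathcal S},\quad\|\Pi_\flat(\tilde u\nabla\eta)\|_{\mathcal L},\quad\|\tilde u\nabla\Pi_\flat\eta\|_{\mathcal L}.$$

*Proof.* (a) Put the $\mathcal M$ factor in $L^\infty_t$. The weights and time norms of the other factor decrease on passing to level $m$. For differences, use

$$\delta_s(f\tilde f)=f\,\delta_s\tilde f+(\delta_sf)\,\tilde f(\cdot-s),\tag{12}$$

whose last term vanishes for $t<s$. For $\mathcal W\times\mathcal G$, use $\|FG\|_{1,r;m}\le\|F\|_{2,4;m}\|G\|_{L^2}$, which holds because $r\le4/3$.

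(b) Use (9), (10) and $\langle\delta_s\nabla\varphi(t)\rangle_j\lesssim\min(1,2^js^{1/2})\mathsf X_j$ for $s\le t$.

(c) Let $k$ be the frequency index of $S$ and $l$ that of $\tilde S$. We show that each level-$m$ quantity, divided by $\mathsf X_k\tilde{\mathsf X}_l$, is $O(1)$.

*First product.* Split $|\tilde Z|_l\le F_1+F_2$ almost optimally. The term $F_1$ is handled as in (a). For $F_2$ the same argument gives $\Lambda_l/\Lambda_k$, which is bounded if $k\le l$ or $\kappa_l\le1$. In the remaining case, use $\|\langle\nabla\varphi\rangle_k\|_{2,\infty;k}\|F_2\|_{L^2}$. By (9), (6) and (5), this gives

$$2^{-k/2}\cdot2^{-k}\kappa_k^{-1/2}\cdot2^{3l/2}\kappa_l^{1/2}=\Big(\frac{8^l\kappa_l}{8^k\kappa_k}\Big)^{1/2}\le1 .$$

*Second product.* If $k\le l$, pair $\langle\nabla^2\varphi\rangle_k$ with $|\nabla\tilde u|_l$ to get $2^{k-l}$. If $k>l$, pair

$$|\nabla^2\varphi|_k\lesssim2^{k/2}\Lambda_k^{-1}\mathsf X_k\qquad\text{with}\qquad\|\langle\nabla\tilde u\rangle_l\|_{1,r;k}\le\Lambda_k\tilde{\mathsf X}_l.$$

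*Third product.* The $\mathcal S$ part follows from (9). By (12) and (9), the difference part gives

$$(4^ms)^{-\beta}\big[\Lambda_k^{-1}(\Lambda_l4^ls)^\beta+(4^ks)^\beta\big].$$

This is bounded because $\Lambda_l4^l\le\Lambda_m4^m\le\Lambda_k4^m$.

*Fourth product.* We may assume $\sigma>0$, and we use $\kappa_j\ge\sigma2^{-j}$. If $k\le l$, the $L^\infty$ and $(1,\infty)$ norms give $\sigma2^{-l}\kappa_l^{-1}\Lambda_l/\Lambda_k\le1$. If $k>l$, the two $(2,\infty)$ norms give $\sigma2^{-k}(\kappa_k\kappa_l)^{-1/2}\le2^{(l-k)/2}$.

*Last two products.* If $k\le l+2$, use $\tilde u\in\mathcal L$ and $\langle\nabla\eta\rangle_k\le\mathsf X_k$. If $k\ge l+3$, the projection $\Pi_\flat$ kills the term unless $\kappa_k\gtrsim1$. In that case the two $L^2_t$ bounds in (9) give $\kappa_k^{-1/2}\lesssim1$. ∎

## 4. Linear estimates at unit frequency

In this section all functions have horizontal spectrum in a radial set $\mathcal C\subset\{\frac12\le|\xi|\le2\}$, and $\Pi$ is the Fourier projection to $\mathcal C$. Constants do not depend on $\mathcal C$. We write $\kappa=\kappa_0=g+\sigma$ and $\Lambda=\Lambda_0$, so that $\kappa/4\le K\le4\kappa$.

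### 4.1 The Stokes problem

Let $\mathcal V_0$ be the space of divergence-free fields in $L^2(\Omega)$, with inner product $(u,v)=\int\rho\,u\cdot v$. Let $\mathcal V_1=\mathcal V_0\cap H^1(\Omega)$. By Korn's inequality and (8), the form

$$\mathfrak a(u,v)=\tfrac12\int_\Omega\mu(\nabla u+\nabla u^T):(\nabla v+\nabla v^T)$$

is coercive on $\mathcal V_1$. It defines a self-adjoint operator $\mathcal A\ge c>0$ on $\mathcal V_0$, with $D(\mathcal A^{1/2})=\mathcal V_1$.

The normal trace $\gamma u=u_N|_\Sigma$ is bounded from $\mathcal V_0$ to $L^2(\Sigma)$, because $\partial_yu_N=-\operatorname{div}_xu'$.

Let $\mathbb P=1-\nabla\Delta^{-1}\operatorname{div}$, using the Dirichlet Laplacian in the one-phase case. This projection maps $L^2\to\mathcal V_0$ and $H^1\to\mathcal V_1$. By interpolation it maps $H^\theta\to D(\mathcal A^{\theta/2})$.

Below, $\operatorname{div}R$ is the distributional divergence in $\Omega$, and is assumed to be a function.

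**Lemma 5.** *The problem*

$$\rho\partial_tu-\mu\Delta u+\nabla p=f,\quad\operatorname{div}u=\operatorname{div}R,\quad\mathcal B(u,p)=h,\quad\mathbb Pu(0)=\mathbb Pu_0$$

*has a unique strong solution with $u$ continuous across $\Sigma$, and*

$$\|u(0)\|+\|Z\|_{1,r}\lesssim\|u_0\|_{H^\theta}+\|R(0)\|+\|(f,\partial_tR,\nabla\operatorname{div}R,h)\|_{1,r}+\sup_{s>0}s^{-\beta}\|\delta_sh'\|_{1,r}.$$

*If $h_N$ is the only nonzero datum, then also $\|Z\|_{1,2}\lesssim\|h_N\|_{1,2}$.*

*Proof.* **Removing $R$.** Let $z=\nabla\Delta^{-1}\operatorname{div}R$. Then

$$\|z(0)\|\le\|R(0)\|,\qquad\|\partial_tz\|\le\|\partial_tR\|,\qquad\|\nabla^2z\|\lesssim\|\nabla\operatorname{div}R\|.$$

For the last bound, use the $H^1$ bound on $z$ together with $\partial_yz'=\nabla_xz_N$ and $\partial_yz_N=\operatorname{div}R-\operatorname{div}_xz'$. Moreover,

$$\mathcal B(z,0)=2[\![\mu]\!](\nabla_xz_N,-\operatorname{div}_xz'),$$

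which is an admissible boundary datum by Lemma 3(c). After subtracting $z$ we may assume $R=0$. The problem then reads

$$(\partial_tu,\psi)+\mathfrak a(u,\psi)=\int_\Omega f\cdot\psi-\int_\Sigma h\cdot\psi\qquad(\psi\in\mathcal V_1).\tag{13}$$

Uniqueness follows from the energy identity.

**The time derivative.** The initial value contributes at most $Ct^{\theta/2-1}e^{-ct}\|u_0\|_{H^\theta}$ to $\|\partial_tu\|$. This has finite $(1,r)$ norm, because $1-\theta/2<1/r$.

The data $f$ and $h_N$ define a forcing $F$ with values in $\mathcal V_0$. By de Simon's theorem [4], the map

$$F\mapsto\mathcal A\int_0^te^{-(t-s)\mathcal A}F(s)\,ds$$

is bounded on $L^a(0,\infty;\mathcal V_0)$ for $1<a<\infty$. Split $F$ into pieces supported in unit intervals. For each piece, use this theorem on its own interval and the next one. On later intervals use $\|\mathcal Ae^{-t\mathcal A}\|\lesssim e^{-ct}$ for $t\ge1$. This proves boundedness in the $(1,a)$ norm, for $a=r$ and $a=2$.

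For $h'$, let $\mathcal K(s)$ be the adjoint of $\psi\mapsto(e^{-s\mathcal A}\psi)'|_\Sigma$. By (8),

$$\|\mathcal K(s)\|+s\|\partial_s\mathcal K(s)\|\lesssim s^{-1/4}e^{-cs}.$$

The contribution of $h'$ to $u$ is $-\int_0^\infty\mathcal K(s)h'(t-s)\,ds$. Its time derivative is

$$\int_0^\infty\partial_s\mathcal K(s)\,\delta_sh'(t)\,ds .$$

To see this, differentiate the integral over $s>s_0$. The boundary term $\mathcal K(s_0)\delta_{s_0}h'$ has $(1,r)$ norm $O(s_0^{\beta-1/4})$, which tends to zero. The resulting integral converges in that norm because $\beta>1/4$.

**Space derivatives.** At almost every time, (13) gives $\|\nabla u\|\lesssim\|(f,\partial_tu,h)\|$. Since $\operatorname{div}:H^1\to L^2$ has the bounded right inverse $\nabla\Delta^{-1}$, there is an associated pressure $p\in L^2$ with the same bound. Horizontal derivatives are bounded operators. In each phase we now read off, in this order:

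* $\partial_y^2u_N$ from the divergence condition;
* $\partial_yp$ from the vertical equation;
* $\partial_y^2u'$ from the horizontal equations.

Integration by parts recovers the boundary condition. ∎

### 4.2 The surface wave

The response to the restoring force solves

$$\partial_tv+\mathcal Av=-\gamma^*K\eta,\qquad\partial_t\eta+\Pi(w\cdot\nabla\eta)=\gamma v+b,\qquad v(0)=0,\quad\eta(0)=\eta_0.\tag{14}$$

Here $w(t,x)$ is a given real vector field, with no restriction on its spectrum. The first equation is the problem of Lemma 5 with $h=K\eta\,e_N$, so $v$ comes with a pressure. Set

$$\mathsf D=\Lambda\|\eta_0\|+\|b(0)\|+\|b\|_{1,1}+\|\partial_tb\|_{1,1}.$$

**Lemma 6.** *There is $\kappa_*\ge8$, depending only on $\rho_\pm,\mu_\pm$, with the following property. If $\kappa(\xi)\ge\kappa_*$ on $\mathcal C$ and $w=0$, then*

$$\|\langle\nabla v\rangle\|_{1,r;k}\lesssim\Lambda_k\mathsf D\qquad(k\ge0).$$

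*Proof.* If $T<\infty$, extend $b$ by $b(T)e^{T-t}$. We take the Fourier transform in $x$ and the Laplace transform in $t$.

**The symbols.** Put $A=|\xi|$, $\bar\rho=\rho_++\rho_-$, and

$$B_\pm=\sqrt{A^2+\rho_\pm\lambda/\mu_\pm},\qquad D_\pm=\mu_\pm B_\pm+\mu_\mp A,\qquad\frac1W=\frac1{D_+}+\frac1{D_-}.$$

In the one-phase case, $D_+=\mu_-A$ and $B_+$ is not used. For small $c_0\in(0,\frac12)$, these functions are holomorphic near the sector

$$\mathfrak S=\{\lambda:|\arg(\lambda+c_0)|\le3\pi/4\}.$$

On $\mathfrak S$ they take values in the cone $|\arg|\le3\pi/8$, since this cone is closed under sums and inversion. In each fluid, $|D_\pm|\approx|B_\pm|\approx(1+|\lambda|)^{1/2}$. Consequently $|W|\approx(1+|\lambda|)^{1/2}$ for two phases, and $|W|\approx1$ for one phase.

Let $s=|y|$ and $\Phi_\pm(s)=(e^{-B_\pm s}-e^{-As})/(B_\pm-A)$. For $\pm y>0$ set

$$\hat v_N=V\Big(e^{-As}-\frac{2AW}{D_\pm}\Phi_\pm(s)\Big),\qquad\hat v'=\frac{i\xi}{A^2}\partial_y\hat v_N,\qquad\hat p=\frac{\mu_\pm}{A^2}(\partial_y^2-B_\pm^2)\partial_y\hat v_N.\tag{15}$$

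These functions solve the homogeneous Stokes resolvent equations. We have

$$\Phi(0)=0,\qquad\Phi'=-e^{-Bs}-A\Phi,\qquad\Phi''=(A+B)e^{-Bs}+A^2\Phi.$$

Hence, from either side of $\Sigma$,

$$\hat v_N=V,\qquad\partial_y\hat v_N=AV\frac{D_--D_+}{D_++D_-},\qquad\mu(\partial_y^2+A^2)\hat v_N=2AV\frac{\mu_+\mu_-(A^2-B_+B_-)}{D_++D_-}.$$

The last expression is zero in the one-phase case. So the velocity and tangential stress conditions hold. Using $\mu_\pm(B_\pm-A)=D_\pm-(\mu_++\mu_-)A$, we also find

$$[\![2\mu\partial_y\hat v_N-\hat p]\!]=-(\bar\rho\lambda/A+4W)V .$$

This must equal $K\hat\eta$, while $\lambda\hat\eta-\hat\eta_0=V+\hat b$. Therefore (15) is the transform of the solution of (14) when

$$V=-\frac{K(\hat\eta_0+\hat b)}{L(\lambda)},\qquad L(\lambda)=\frac{\bar\rho}A(\lambda^2+\omega^2)+4\lambda W,\qquad\omega^2=\frac{AK}{\bar\rho}.$$

Up to a nonvanishing factor, $L$ is the Lopatinskii determinant. Note that $\omega\approx\Lambda$, and that $\omega$ is large when $\kappa_*$ is large.

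Since $|\Phi|\le se^{-cs}$, we have $|\Phi|+|\Phi'|\lesssim1$ and $|\Phi''|\lesssim|B|$. Thus

$$\widehat{\nabla v}=\Gamma(\lambda,\xi,y)\,V,\qquad|\Gamma|\lesssim|W|\quad\text{on }\mathfrak S,\tag{16}$$

uniformly in $y$, with $\Gamma$ holomorphic in $\lambda$.

**The zeros of $L$.** In $\mathfrak S$, outside the discs $|\lambda\mp i\omega|<\omega/10$, we have

$$|\lambda^2+\omega^2|\gtrsim(|\lambda|+\omega)^2,\qquad|\lambda W|\lesssim(|\lambda|+\omega)^{3/2}.$$

For large $\kappa_*$, it follows that $|L|\gtrsim(|\lambda|+\omega)^2$ there. By Rouché's theorem, each disc contains exactly one zero $\lambda_\pm$. Cauchy's estimate for $\lambda W$ gives $|L'(\lambda_\pm)|\gtrsim\omega$.

Put $\alpha=\Lambda^{1/2}$ for two phases and $\alpha=1$ for one phase, so that $|W(\lambda_\pm)|\approx\alpha$. The equation $L(\lambda_\pm)=0$ reads

$$\lambda_\pm\mp i\omega=-\frac{2A}{\bar\rho}\,W(\lambda_\pm)\,\frac{2\lambda_\pm}{\lambda_\pm\pm i\omega}.$$

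The last fraction is within $1/19$ of $1$, and $|\arg W|\le3\pi/8$. Hence

$$\operatorname{Re}\lambda_\pm\le-c\alpha.\tag{17}$$

**Residues and remainder.** Let $G_1$ and $G_2$ be the inverse Laplace transforms of

$$-\frac{K\Gamma}{\Lambda L}\qquad\text{and}\qquad-\frac{K\Gamma}{(\lambda+1)L}.$$

At each horizontal frequency,

$$\nabla v=G_1\,\Lambda\eta_0+G_2\,b(0)+G_2*(b+\partial_tb).$$

Move the inversion contour to $\partial\mathfrak S$. There both symbols are $O((1+|\lambda|)^{-1/2})$. By (16), their residues at $\lambda_\pm$ are $O(\alpha)$. Together with (17), this gives

$$|G_1(t)|+|G_2(t)|\lesssim t^{-1/2}e^{-c_0t}+\alpha e^{-c\alpha t},$$

uniformly in $\xi$ and $y$.

For $k\ge0$, the first term has bounded $(1,r;k)$ norm by (6), because $r<2$. The second has norm $\lesssim1+\alpha4^{-k}\lesssim\Lambda_k$, by (5). Plancherel's theorem, Minkowski's inequality and the convolution bound following (6) complete the proof. ∎

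In the next lemma, $\mathsf X_0$ denotes (7) for $(v,\eta)$ with $j=0$ and $\Delta_0$ omitted. We write $\mathsf X_j'$ for (7) without its last term.

**Lemma 7.** *Solutions of (14) satisfy the following.*

(a) *If $\kappa\le8\kappa_*$ and $\int_0^T(\|\nabla w\|_{L^\infty}+\|w\|_{L^\infty}^2)\,dt\le1$, then $\mathsf X_0'\lesssim\|\eta_0\|+\|b\|_{1,1}$.*

(b) *Under the hypotheses of Lemma 6, $\mathsf X_0\lesssim\mathsf D$.*

*Proof.* If $\kappa=0$, then $v=0$, and (a) is the $L^2$ estimate for the transport equation. Assume $\kappa>0$.

Let $\chi(y)=e^{-y^2}$. The map $\zeta\mapsto(-\chi'\nabla_x\Delta_x^{-1}\zeta,\chi\zeta)$ is a bounded right inverse of $\gamma$ with values in $\mathcal V_1$. Hence $\gamma\mathcal A^{-1}\gamma^*$ is coercive. The operator

$$E=\mathcal A^{-1}\gamma^*(\gamma\mathcal A^{-1}\gamma^*)^{-1}$$

is therefore bounded from $L^2(\Sigma)$ to $D(\mathcal A)$, and $\gamma E=1$.

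For the moment, allow a forcing $F$ in the first equation of (14), and any $v(0)$. Put $\bar\kappa=\min(\kappa,1)$. For a small constant $\delta>0$, define

$$\mathcal E^2=(v,v)+\int_\Sigma\eta K\eta+2\delta\bar\kappa\,(v,E\eta)\approx\|v\|^2+\kappa\|\eta\|^2 .$$

Differentiating gives

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\mathcal E^2+\mathfrak a(v,v)+\delta\bar\kappa\int\eta K\eta
={}&(F,v+\delta\bar\kappa E\eta)+\int(b-w\cdot\nabla\eta)K\eta\\
&+\delta\bar\kappa\big(v,\ E\gamma v-\mathcal AE\eta+Eb-E\Pi(w\cdot\nabla\eta)\big).
\end{aligned}
$$

Integration by parts shows that $|\int(w\cdot\nabla\eta)K\eta|\lesssim\kappa\|\nabla w\|_{L^\infty}\|\eta\|^2$. The last line is at most

$$C\delta\bar\kappa\|v\|\big(\|v\|+\|\eta\|+\|b\|+\|w\|_{L^\infty}\|\eta\|\big).$$

We use Young's inequality and $\bar\kappa\le\min(\kappa,\sqrt\kappa)$, and fix $\delta$ small. This yields

$$\tfrac d{dt}\mathcal E^2+c\|\nabla v\|^2+c\bar\kappa\mathcal E^2\le C\big(\|\nabla w\|_{L^\infty}+\|w\|_{L^\infty}^2\big)\mathcal E^2+C\mathcal E\big(\|F\|+\sqrt\kappa\|b\|\big).\tag{18}$$

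By Gronwall's inequality,

$$\mathcal E(t)\lesssim e^{-c\bar\kappa t}\mathcal E(0)+\int_0^te^{-c\bar\kappa(t-s)}\big(\|F\|+\sqrt\kappa\|b\|\big)\,ds.\tag{19}$$

(a) Here $F=0$, $v(0)=0$ and $\bar\kappa\approx\kappa$. Dividing (19) by $\sqrt\kappa$ gives

$$\sup_t\|\eta\|+\kappa\|\eta\|_{1,\infty}\lesssim\|\eta_0\|+\|b\|_{1,1}.$$

Lemma 5 with $h_N=K\eta$, Lemma 3(b) and (6) bound the velocity and pressure terms.

(b) Put $\tilde v=v+Eb$. Then $(\tilde v,\eta)$ solves the system with no source in the second equation, with $\tilde v(0)=Eb(0)$, and with $F=E\partial_tb+\mathcal AEb$. Now $\bar\kappa=1$, so (19) gives $\|\mathcal E\|_{1,\infty}\lesssim\mathsf D$. Integrating (18) over each unit interval, taking square roots and summing gives $\|\nabla\tilde v\|_{1,2}\lesssim\mathsf D$.

Also $\|b\|_{1,\infty}\lesssim\mathsf D$ by Lemma 3(a), and $\partial_t\eta=\gamma\tilde v$. Therefore

$$\|v\|_{1,\infty}+\|\nabla v\|_{1,2}+\Lambda\|\eta\|_{1,\infty}+\|\partial_t\eta\|_{1,\infty}\lesssim\mathsf D.$$

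The last assertion of Lemma 5 gives $\Lambda^{-1}\|Z\|_{1,2}\lesssim\Lambda^{-1}\kappa\|\eta\|_{1,2}\lesssim\mathsf D$. Lemma 6 bounds the remaining term of (7). ∎

## 5. The full linear problem

Given $w(t,x)$ and $\mathbf F=(f,R,h,q)$, consider

$$
\begin{gathered}
\rho\partial_tu-\mu\Delta u+\nabla p=f,\qquad\operatorname{div}u=\operatorname{div}R,\qquad\mathcal B(u,p)=K\eta\,e_N+h,\\
\partial_t\eta+\Pi_\sharp(w\cdot\nabla\Pi_\sharp\eta)=u_N-\Pi_\flat R_N-\Pi_\sharp q\quad\text{on }\Sigma,\\
\mathbb Pu(0)=\mathbb Pu_0,\qquad\eta(0)=\eta_0 .
\end{gathered}\tag{20}
$$

Define

$$
\begin{aligned}
\|\mathbf F\|_Y={}&\|(f,\partial_tR,\nabla\operatorname{div}R)\|_{\mathcal F}+\sum_j2^{-j/2}|R(0)|_j+\big\|\Pi_\flat R_N|_\Sigma\big\|_{\mathcal L}\\
&+\|h'\|_{\mathcal T}+\|h_N\|_{\mathcal S}+\|q\|_{\mathcal L\cap\mathcal W}.
\end{aligned}
$$

**Proposition 8.** *Suppose that $\eta_0\in B^{d/2}$ and that $\|w\|_{\mathcal L\cap\mathcal W}$ is smaller than a suitable constant. Then, whenever the right side of (21) is finite, (20) has a unique solution in $X_T$, and*

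$$\|S\|_{X_T}\lesssim\mathsf N:=\|(u_0,\eta_0)\|_{\mathcal D}+\|\mathbf F\|_Y,\tag{21}$$

$$\|\nabla_xS\|_{X_T}\lesssim\|\nabla_x(u_0,\eta_0)\|_{\mathcal D}+\|\nabla_x\mathbf F\|_Y+\|\nabla w\|_{\mathcal L\cap\mathcal W}\,\mathsf N.\tag{22}$$

*Proof.* Apply Lemma 5 to each rescaled block of the data, and let $(u^0,p^0)$ be the sum of the solutions. The solution operator commutes with horizontal Fourier multipliers, so the blocks are consistent. By Lemma 3(b), $\|(u^0,p^0,0)\|_{X_T}\lesssim\mathsf N$. The system for $v=u-u^0$ and $\eta$ splits into independent low- and high-frequency parts.

**Low frequencies.** Each rescaled block of $\Pi_\flat(v,\eta)$ solves (14) with $w=0$, where $b$ is the corresponding block of $\Pi_\flat\gamma(u^0-R)$. The field $u^0-R$ is divergence free, and $\gamma$ is bounded on $\mathcal V_0$. Hence $b(0)$ and $\partial_tb$ are controlled by the initial values and time derivatives of $u^0$ and $R$. The term $\|b\|_{1,1}$ is controlled by the $\mathcal L$ norms of $u^0$ and $\Pi_\flat R_N$.

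Thus the quantities $\mathsf D$ sum to $O(\mathsf N)$, and Lemma 7(b) gives (21) for this part. Each block exists and is unique, since (14) is a bounded perturbation of the Stokes evolution.

**High frequencies.** Now write $(v,\eta)$ for the high-frequency part. It satisfies

$$\partial_t\eta+\Pi_\sharp(w\cdot\nabla\eta)=\gamma v+b,\qquad b=\Pi_\sharp(u^0_N-q),\qquad\|b\|_{\mathcal L\cap\mathcal W}\lesssim\mathsf N.\tag{23}$$

Only blocks with $\kappa_j\le8\kappa_*$ occur. After rescaling, the $j$th block solves (14) with source $\Delta_jb-\Pi[\Delta_j,w\cdot\nabla]\eta$. Here $\Pi$ projects to the high-frequency part of the $j$th annulus.

We have the standard commutator bound

$$\sum_j2^{j(d/2+1)}\|[\Delta_j,w\cdot\nabla]\eta\|_{L^2}\lesssim\|w\|_{B^{d/2+1}}\|\eta\|_{B^{d/2+1}}.$$

To check it, consider $[\Delta_j,w_l\cdot\nabla]\eta_k$. If $l\le k-3$, it vanishes unless $|j-k|\le2$, and the mean value theorem bounds it by $C2^{-j}\|\nabla w_l\|_{L^\infty}\|\nabla\eta_k\|_{L^2}$. If $l\ge k-2$, estimate its two terms separately, using (11), Bernstein's inequality and $2^j\lesssim2^l$.

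Lemma 7(a) therefore gives

$$\sum_j\mathsf X_j'\lesssim\mathsf N+\|w\|_{\mathcal L}\sum_j\mathsf X_j',$$

and the last term is absorbed. The bound on $v$ in $\mathcal W$ from (9) uses only $\mathsf X_j'$. So (23) and Lemma 4(a) give $\|\partial_t\eta\|_{\mathcal W}\lesssim\mathsf N$. This proves (21) for every solution in $X_T$, and hence uniqueness.

For existence, replace $\Pi_\sharp$ by $\Pi_\sharp1_{\{2^{-n}\le|\xi|\le2^n\}}$ in the high-frequency system and its data. The resulting system perturbs the Stokes evolution by bounded operators with locally integrable norms, so it has a solution. The estimates above hold uniformly in $n$. On bounded time intervals they also bound $\eta$ in $B^{d/2}\cap B^{d/2+1}$. A subsequence converges weakly on each block and each bounded time interval. The limit solves the linear system, and satisfies (21) by lower semicontinuity.

**Horizontal derivatives.** The derivative $\partial_iS$ solves (20) with differentiated data, and with $\partial_iw\cdot\nabla\Pi_\sharp\eta$ added to $\partial_iq$. By (11) and $2^m\le2^k+2^l$, any field $\tilde w$ satisfies

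$$\|\tilde w\cdot\nabla\Pi_\sharp\eta\|_{\mathcal L\cap\mathcal W}\lesssim\|\tilde w\|_{\mathcal L\cap\mathcal W}\|S\|_{X_T}+\|\tilde w\|_{L^1(0,T;B^{d/2})}\|\nabla_xS\|_{X_T}.\tag{24}$$

For $\tilde w=\partial_iw$, the last term is $\lesssim\|w\|_{\mathcal L}\|\nabla_xS\|_{X_T}$. It is finite for the truncated problem, so it can be absorbed. Passing to the limit gives (22). ∎

## 6. Proof of Theorem 1

**The nonlinear terms.** For small $S\in X_T$, let $f,R,h$ be given by (4), and set

$$w(S)=u'|_\Sigma,\qquad q=w(S)\cdot\nabla\Pi_\flat\eta,\qquad\mathbf F(S)=(f,R,h,q).$$

Since $R_N=w\cdot\nabla\eta$ on $\Sigma$, the equations in (20) with these data are exactly (3).

Each of $f$, $\partial_tR$ and $\nabla\operatorname{div}R$ is a finite sum of the products

$$\nabla\varphi\,Z,\qquad\nabla^2\varphi\,\nabla u,\qquad u\,\nabla u,\qquad\partial_t\varphi\,\nabla u,\qquad u\,\nabla\partial_t\varphi,$$

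multiplied by analytic functions of $\nabla\varphi$ and by constants depending on the phase. Similarly, $h'$ consists of terms $\nabla\eta\,\nabla_xu$ with coefficients analytic in $\nabla\eta$. The component $h_N$ contains in addition terms $\sigma\nabla\eta\,\nabla^2\eta$ with such coefficients.

Expand the coefficients in power series in the algebra $\mathcal M$. Lemma 4 then bounds all these terms, as well as $q$ and $\Pi_\flat R_N$. Finally, (11) with $\nu=1/2$ gives

$$\sum_j2^{-j/2}|R(0)|_j\lesssim\|\eta(0)\|_{B^{d/2+1}}\sum_j2^{-j/2}|u(0)|_j.\tag{25}$$

By multilinearity and Leibniz's rule, small $S,\tilde S$ therefore satisfy

$$
\begin{gathered}
\|\mathbf F(S)-\mathbf F(\tilde S)\|_Y\lesssim\big(\|S\|_{X_T}+\|\tilde S\|_{X_T}\big)\|S-\tilde S\|_{X_T},\\
\|\nabla_x\mathbf F(S)\|_Y\lesssim\|S\|_{X_T}\|\nabla_xS\|_{X_T}.
\end{gathered}\tag{26}
$$

Also $\mathbf F(0)=0$ and $\|w(S)\|_{\mathcal L\cap\mathcal W}\lesssim\|S\|_{X_T}$.

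**Existence.** Let $S^0=0$, and let $S^{n+1}$ solve (20) on $[0,\infty)$ with $w=w(S^n)$ and $\mathbf F=\mathbf F(S^n)$. By (21), (22) and (26), if $\varepsilon_0$ is small, induction gives

$$\|S^n\|_{X_\infty}\le C\varepsilon,\qquad\|\nabla_xS^n\|_{X_\infty}\le CM.$$

The difference $S^{n+1}-S^n$ solves (20) with $w=w(S^n)$ and zero initial data. Its source is $\mathbf F(S^n)-\mathbf F(S^{n-1})$, with

$$\big(w(S^n)-w(S^{n-1})\big)\cdot\nabla\Pi_\sharp\eta^n$$

added to $q$.

Put $\Theta_n(T)=\|S^n-S^{n-1}\|_{X_T}$, and $\Theta_n(T)=0$ for $T\le0$. Apply (21), (24) and (26). In the $L^1_t$ norm in (24), split the integral at $T-\tau$, and use Cauchy–Schwarz and the $\mathcal W$ norm on each piece. For finite $T$ this gives

$$\Theta_{n+1}(T)\le C(\varepsilon+M\tau^{1/2})\,\Theta_n(T)+CMT^{1/2}\,\Theta_n(T-\tau).\tag{27}$$

Choose $\varepsilon_0$ with $C\varepsilon_0\le\frac14$, and then $\tau>0$ with $CM\tau^{1/2}\le\frac14$. Induction over $T=\tau,2\tau,\dots$ shows that $\sum_n\Theta_n(T)<\infty$ for every finite $T$. Thus $S^n$ converges in each such $X_T$ to a solution $S$ of (3). The two global bounds pass to the limit.

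It remains to check the initial velocity. Write $R[z]$ for the field $R$ in (4) formed from $\eta_0$ and a velocity $z$. Both $u(0)-R[u(0)]$ and $u_0-R[u_0]$ are divergence free, the latter because $\operatorname{div}U_0=0$. Since also $\mathbb Pu(0)=\mathbb Pu_0$, the difference $z=u(0)-u_0$ satisfies $z=(1-\mathbb P)R[z]$. By (25) and smallness, $z=0$.

**Uniqueness.** Let $\tilde S\in X_T$ be a solution with the same data. Let $T_*\ge0$ be maximal such that $\tilde S=S$ on $[0,T_*)$, and suppose $T_*<T$.

Consider (7) for $\tilde S$ on $[0,T')$ as $T'\downarrow T_*$. The blocks of $\tilde u$ and $\tilde\eta$ are continuous in time, so only the $(1,\infty;j)$ term can jump. Its jump is at most $\Lambda_j\langle\nabla\eta(T_*)\rangle_j$. By dominated convergence, $\|\tilde S\|_{X_{T'}}\lesssim\varepsilon_0$ for some $T'\in(T_*,T_*+\tau)$.

Now repeat the derivation of (27) for $\tilde S-S$, with transport field $w(\tilde S)$. It uses the extra horizontal derivative only for $S$, and the delayed term vanishes. For small $\varepsilon_0$ we get

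$$\|\tilde S-S\|_{X_{T'}}\le\tfrac12\|\tilde S-S\|_{X_{T'}},$$

contradicting the maximality of $T_*$.

**Bounds and asymptotics.** By (10), $\|\nabla\varphi\|_{L^\infty}\lesssim\varepsilon$ and $\|\nabla^2\varphi\|_{L^\infty}\lesssim M$. So the flattening map is a $C^2$ diffeomorphism at each time, and $S$ gives a strong solution of (1).

Since $\Lambda_k\to1$ as $k\to\infty$, the fourth term of (7) dominates $\|\langle\nabla u\rangle_j\|_{L^1}$. This gives $\int_0^\infty\|\nabla U\|_{L^\infty}\,dt\lesssim\varepsilon$.

Each $\Delta_ju$ belongs to $W^{1,1}(0,\infty;L^2)$, and so tends to zero. If $g+\sigma>0$, then every $\kappa_j$ is positive, and the $(1,\infty;j)$ bound gives $\langle\nabla\eta(t)\rangle_j\to0$. The first two limits follow by dominated convergence in $j$. If $g>0$, then $2^j\Lambda_j\ge g^{1/3}$. Hence $\sup_t\langle\eta\rangle_j\lesssim g^{-1/3}\mathsf X_j$, and the third limit follows in the same way. ∎

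## 7. Proof of Corollary 2

For small $\eta_0\in H^{m+1}$, composition with the flattening map is bounded on $H^m$ in each phase and on $L^q$. Extension by zero is bounded from $H^1$ of a half-space to $H^s(\mathbb R^N)$ for $s<\frac12$.

The terms with $j\ge0$ in $\varepsilon$ and $M$ are bounded by the Sobolev norms, because $m>N/2+1$. If $d\ge2$, so are the terms with $j<0$, because $(d-1)/2>\theta$.

Now let $d=1$ and $a=1/q-1/2>0$. Bernstein's inequality gives $\|\Delta_j\eta_0\|_{L^2}\lesssim2^{ja}\|\eta_0\|_{L^q}$, which controls the low frequencies of $\eta_0$. For $u_0$ and $j<0$, split at vertical frequency $2^{-j/2}$ to get

$$\|\Delta_ju_0\|_{L^2}\lesssim2^{ja/2}\|u_0\|_{L^q}+2^{j/8}\|u_0\|_{H^{1/4}}.$$

Put $a'=\min(a/2,1/8)$. For $\theta<1/4$, interpolation with $H^{1/4}$ gives

$$\|\Delta_ju_0\|_{H^\theta}\lesssim2^{ja'(1-4\theta)}\|u_0\|_{L^q\cap H^{1/4}}.$$

Choose $\theta$ so small that $a'(1-4\theta)>\theta$. Then the low-frequency sums converge, and Theorem 1 applies. ∎
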